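\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\md}{\ \ \textup{mod}\ \ }

\begin{document}

\title[The arithmetic Levi-Civita connection from one equation]
{The arithmetic Levi-Civita connection\\ from a single equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11S31, 53B05}

\begin{abstract}
A short proof is given of the theorem of Buium and Miller on the existence and
uniqueness of the arithmetic Levi-Civita connection with prescribed torsion
symbol. The metric condition and the symmetry condition are together equivalent
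to one equation, which says that their two defects are equal. This is the fixed
point equation of an explicit contraction, and the congruences for the
Christoffel symbols are read off from its first iterate.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the arithmetic Fundamental Theorem of
Riemannian Geometry of Buium and Miller \cite[Thms.~1.1 and 3.30]{BMa}. We prove
all three of its assertions under the original hypotheses, and also its abstract
form \cite[Thm.~3.35]{BMa}. No result of \cite{BMa} is used.

The theorem asks for a connection at which two arrays with three indices vanish:
a metric defect $M$ and a torsion defect $T$. We solve instead the single
equation
$$M=T.$$
Let $\sigma$ exchange the first two indices and let $\tau$ exchange the last two.
The operator $\sigma+\tau$ is invertible, and this one fact is used twice. First,
$\tau M=M$ and $\sigma T=-T$, so a common value of $M$ and $T$ is killed by
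$\sigma+\tau$ and must be zero. Second, $\sigma+\tau$ is the linear part of $M-T$
modulo the uniformizer, so $M=T$ has exactly one solution.

\subsection{Overview of previous work}
Levi-Civita connections built from Frobenius lifts were constructed by Buium in
\cite[Thm.~4.38]{Bu17} and \cite[Thm.~2.15]{Bu19}, over unramified rings and
without torsion. Ramification and torsion symbols were added in \cite{BMa}, whose
theorem underlies the curvature theory of \cite{BMb}. The proof in \cite{BMa},
which extends the one in \cite{Bu19}, is the closest earlier work and the only
proof of the full statement known to us.

That proof corrects the two conditions order by order. At each order it extracts
two error terms, establishes their symmetries, builds a correction from each, and
verifies both conditions again. A second induction gives uniqueness. The reason
for this bookkeeping is that the conditions consist of $2n^3$ dependent equations
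in $n^3$ unknowns. A direct appeal to Hensel's lemma would still require one to
select independent equations and to invert the resulting pair of linear maps. The
equation $M=T$ is square from the start, and its solution is found by an
iteration in which no symmetry has to be tracked. The table records the
difference.

\medskip

\begin{center}
\begin{tabular}{||c|c|c|c||} \hline \hline
reference & arrays to & symmetries checked & separate proof\\
 & annihilate & at each order & of uniqueness\\
\hline
\cite{BMa} & 2 & YES & YES\\
\hline
this paper & 1 & NO & NO\\
\hline
\end{tabular}
\end{center}

\medskip

Our ingredients are classical. The inverse of $\sigma+\tau$ is Christoffel's
three term formula. The vanishing of an array that is skew in its first two
indices and symmetric in its last two is the usual reason for uniqueness in
Riemannian geometry; see \cite[Sec.~3]{Ea10}. Flips and projections on
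three-tensors are used to construct noncommutative Levi-Civita connections in
\cite{BGM,MR24}. The operator $\frac12(\sigma+\tau)$ is the difference of the
projections $\frac12(1+\tau)$ and $\frac12(1-\sigma)$, and the link between
invertibility of such a difference and complementarity of the ranges is known in
operator theory \cite{Buc97}. The iteration is the standard contraction argument
behind Hensel's lemma. The translation into matrix equations in Subsection
\ref{formulae} is that of \cite{Bu19,BMa}, reproved here for completeness. What
this paper adds is the reduction of the nonlinear problem to $M=T$.

\subsection{Framework and results of this paper}\label{framework}
We recall the definitions of \cite{BMa}. Let $p$ be an odd prime and $R$ the
completed maximal unramified extension of $\mathbb Z_p$. Choose a uniformizer
$\pi$ of a finite Galois extension of $\mathbb Q_p$; then $R_\pi:=R[\pi]$ is a
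complete discrete valuation ring with uniformizer $\pi$. Fix integers
$n,s\geq 1$. A {\bf higher $\pi$-Frobenius lift} of degree $s$ on an
$R_\pi$-algebra, or briefly a {\bf lift}, is a ring endomorphism $\phi$ with
$\phi(a)\equiv a^{p^s}$ mod $\pi$ for all $a$. Fix lifts $\phi_1,\ldots,\phi_n$
on $R_\pi$ and put $\delta_ia:=(\phi_i(a)-a^{p^s})/\pi$.

For an $n\times n$ matrix $x$ of indeterminates put
$$\cA:=R_\pi[x,\det(x)^{-1}]^{\widehat{\ }},\qquad x^{(p^s)}:=(x_{jk}^{p^s}).$$
A {\bf $\pi$-connection} of degree $s$ on $G=\GL_n$ is a tuple of lifts
$\phi_1^G,\ldots,\phi_n^G$ on $\cA$ with $\phi_i^G$ extending $\phi_i$. Its
{\bf Christoffel symbols} of the second kind $\Gamma_{ij}^k\in\cA$ are determined
by
\begin{equation}\label{christoffel}
\phi_i^G(x)=x^{(p^s)}\Lambda_i,\qquad \Lambda_i=1+\pi\Gamma_i^t,\qquad
\Gamma_{ij}^k=(\Gamma_i)_{jk}.
\end{equation}
The connection with all $\Gamma_i=0$ is denoted by $(\phi_{i,0}^G)$.

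A {\bf metric} is a matrix $q=q^t\in\GL_n(R_\pi)$. It defines an $R_\pi$-algebra
endomorphism $\cH_q$ of $\cA$ by $x\mapsto x^tqx$, and a connection is
{\bf metric} with respect to $q$ if
\begin{equation}\label{defmetric}
\phi_i^G\circ\cH_q=\cH_q\circ\phi_{i,0}^G\qquad\text{for all } i.
\end{equation}
A {\bf torsion symbol} $L$ is a family of series
$L_{ij}^k=-L_{ji}^k\in\widehat{R_\pi[y]}$ in the entries of $n\times n$ matrices
of indeterminates $y_1,\ldots,y_n$. A connection is {\bf symmetric} with respect
to $L$ if, with $\Lambda:=(\Lambda_1,\ldots,\Lambda_n)$,
\begin{equation}\label{sym}
\Gamma_{ij}^k-\Gamma_{ji}^k=L_{ij}^k(\Lambda)\qquad\text{for all } i,j,k.
\end{equation}

\begin{theorem}[Buium--Miller]\label{intro}
Given a metric $q$ and a torsion symbol $L$, exactly one $\pi$-connection of
degree $s$ satisfies \eqref{defmetric} and \eqref{sym}.
\end{theorem}

The full statement, which includes congruences for the Christoffel symbols, is
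Theorem \ref{LC}.

\subsection{Notation and conventions}
Rings are commutative with identity, `complete' includes `separated,' and
`regular element' means non-zero-divisor. A hat denotes $\pi$-adic completion,
which for $R_\pi$-algebras is also $p$-adic completion. An ideal is {\bf open} if
it contains a power of $\pi$. Congruences between matrices are entrywise, as is
the power $a^{(p^s)}$ of a matrix $a$. The indices $i,j,k,l$ run from $1$ to $n$.
We write $L_{ij}^k(1)$ for the value of $L_{ij}^k$ when every $y_l$ is the
identity matrix. Since $s$ is fixed we omit the superscript $(s)$ of \cite{BMa}.

\subsection{Leitfaden}
Section 2 inverts $\sigma+\tau$ and collects standard facts about $\cA$. Section
3 rewrites the metric condition in terms of matrices and then proves the theorem.
The substance of the paper is Lemma \ref{key} and the proof of Theorem
\ref{abstractLC}.

\section{Preliminaries}

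\subsection{Permuting indices}\label{indices}
Let $S$ be a ring in which $2$ is a unit and put $V:=\Mat_n(S)^n$. For
$X=(X_1,\ldots,X_n)\in V$ write $X_{ij}^k:=(X_i)_{jk}$, and define linear
involutions of $V$ by
$$(\sigma X)_{ij}^k:=X_{ji}^k,\qquad (\tau X)_{ij}^k:=X_{ik}^j.$$
Thus $\tau$ transposes each $X_i$. For $B\in\Mat_n(S)$ put
$XB:=(X_1B,\ldots,X_nB)$. This operation acts on the index $k$ alone, so it
commutes with $\sigma$.

\begin{lemma}\label{key}
The operator $\sigma+\tau$ is invertible. Its inverse $\kappa$ is given by
\begin{equation}\label{kappa}
(\kappa X)_{ij}^k=\tfrac12\,(X_{ji}^k+X_{ik}^j-X_{kj}^i).
\end{equation}
\end{lemma}

{\it Proof}. The exchange of $i$ and $k$ is
$\omega:=\sigma\tau\sigma=\tau\sigma\tau$. Hence
$$\omega(\sigma+\tau)=(\sigma+\tau)\omega=\sigma\tau+\tau\sigma
=(\sigma+\tau)^2-2,$$
and $\kappa=\frac12(\sigma+\tau-\omega)$ is a two-sided inverse. \qed

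\subsection{Frobenius lifts}\label{lifts}
The ring $\cA$ is the completion of a Noetherian domain. So it is $\pi$-adically
complete and, by exactness of completion, $\pi$ is regular in $\cA$ and the
kernel $\cP$ of the evaluation $\cA\to R_\pi$ at $x=1$ is generated by the
entries of $x-1$. By completeness a matrix over $\cA$ is invertible if it is
invertible mod $\pi$. In particular $g^{(p^s)}$ is invertible whenever $g$ is,
because $\det(g^{(p^s)})\equiv\det(g)^{p^s}$ mod $\pi$.

Ring homomorphisms are $p$-adically continuous. Therefore, for each
$g\in\GL_n(\cA)$, an endomorphism of $R_\pi$ has exactly one extension to $\cA$
with $x\mapsto g$. Since $\cA/\pi\cA$ is generated by $R_\pi$, the entries of
$x$, and $\det(x)^{-1}$, this extension of $\phi_i$ is a lift if and only if
$g\equiv x^{(p^s)}$ mod $\pi$. It follows that \eqref{christoffel} is a bijection
between $\pi$-connections and arbitrary tuples $\Gamma\in\Mat_n(\cA)^n$.

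\section{Arithmetic connections}

\subsection{Formulae}\label{formulae}
For a metric $q$ consider the symmetric invertible matrices
$$A_i:=x^{(p^s)t}\phi_i(q)\,x^{(p^s)},\qquad B:=(x^tqx)^{(p^s)}.$$
They agree mod $\pi$, since Frobenius is a ring endomorphism of $\cA/\pi\cA$. So
$A_i=B-\pi C_i$ with $C_i$ symmetric. Evaluating at $x=1$, and cancelling $\pi$
in $R_\pi$, gives
\begin{equation}\label{atone}
B\equiv q^{(p^s)},\qquad C_i\equiv-\delta_iq\md\cP.
\end{equation}

\begin{lemma}\label{translate}
A $\pi$-connection is metric with respect to $q$ if and only if
\begin{equation}\label{met}
\Gamma_iA_i+A_i\Gamma_i^t+\pi\Gamma_iA_i\Gamma_i^t=C_i\qquad\text{for all } i.
\end{equation}
\end{lemma}

{\it Proof}. Both sides of \eqref{defmetric} restrict to $\phi_i$ on $R_\pi$.
They send $x$ to $\Lambda_i^tA_i\Lambda_i$ and to $B$, respectively. So
\eqref{defmetric} says that $(1+\pi\Gamma_i)A_i(1+\pi\Gamma_i^t)=B$. Subtract
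$A_i$ and cancel $\pi$. \qed

\subsection{Arithmetic Levi-Civita connection}
The Christoffel and torsion symbols of the {\bf first kind} are
$$\Gamma_{ijk}:=\sum_l\Gamma_{ij}^l\,q_{lk}^{p^s},\qquad
L_{ijk}:=\sum_lL_{ij}^l\,q_{lk}^{p^s}.$$

\begin{theorem}[Arithmetic Levi-Civita Theorem]\label{LC}
Let $q$ be a metric and $L$ a torsion symbol.

\smallskip

1) Exactly one $\pi$-connection of degree $s$ is both metric with respect to $q$
and symmetric with respect to $L$.

\smallskip

2) Modulo $(\pi,\cP)$ this connection satisfies
\begin{equation}\label{koszul}
\Gamma_{ijk}\equiv-\tfrac12(\delta_iq_{jk}+\delta_jq_{ik}-\delta_kq_{ij})
+\tfrac12\bigl(L_{kij}(1)+L_{ijk}(1)-L_{jki}(1)\bigr).
\end{equation}

3) Let $m\geq1$ and suppose that $\pi^m$ divides every $\delta_iq_{jk}$ and every
$L_{ij}^k(1)$. Then $\Gamma_{ijk}\equiv0$ modulo $(\pi^m,\cP)$, and
\eqref{koszul} holds modulo $(\pi^{m+1},\cP)$.
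\end{theorem}

\begin{remark}
This is \cite[Thm.~3.30]{BMa} with the addition of the last clause of (3), which
the proof yields at no extra cost.
\end{remark}

We deduce Theorem \ref{LC} from a statement over an arbitrary complete ring, in
the notation of Subsection \ref{indices}.

\begin{theorem}[Abstract form]\label{abstractLC}
Let $S$ be a ring in which $2$ is a unit and which is $\pi$-adically complete for
some $\pi\in S$. Let $B\in\GL_n(S)$ and $C_1,\ldots,C_n\in\Mat_n(S)$ be
symmetric, put $A_i:=B-\pi C_i$, and let
$L_{ij}^k=-L_{ji}^k\in\widehat{S[y]}$. For $\Gamma\in V$ put
$\Lambda_i:=1+\pi\Gamma_i^t$, and regard $C=(C_i)$ and
$L(\Lambda)=(L_{ij}^k(\Lambda))$ as elements of $V$.

\smallskip

1) Exactly one $\Gamma\in V$ satisfies \eqref{met} and \eqref{sym}.

\smallskip

2) If $J$ is an open ideal, possibly $S$ itself, and $C\equiv L(1)\equiv0$ modulo
$J$, then
$$\Gamma\equiv0\md J,\qquad \Gamma B\equiv\kappa\bigl(C-L(1)B\bigr)\md\pi J.$$
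\end{theorem}

{\it Proof}. For any $\Gamma\in V$ define the defects $M,T\in V$ by
$$M_i:=\Gamma_iA_i+A_i\Gamma_i^t+\pi\Gamma_iA_i\Gamma_i^t-C_i,\qquad
T:=\bigl(\Gamma-\sigma\Gamma-L(\Lambda)\bigr)B.$$
As $B$ is invertible, \eqref{met} and \eqref{sym} say that $M=T=0$. Each $M_i$ is
symmetric and $\sigma L(\Lambda)=-L(\Lambda)$, so $\tau M=M$ and $\sigma T=-T$.
Thus $M=T$ implies $(\sigma+\tau)M=-T+M=0$, and then $M=T=0$ by Lemma \ref{key}.
So {\it the two conditions together are equivalent to $M=T$.}

Put $Q(\Gamma)_i:=\Gamma_iA_i\Gamma_i^t-\Gamma_iC_i-C_i\Gamma_i^t$. Since
$A_i=B-\pi C_i$ and $B^t=B$,
$$M=(1+\tau)(\Gamma B)-C+\pi Q(\Gamma),\qquad
T=(1-\sigma)(\Gamma B)-L(\Lambda)B.$$
Hence $M=T$ reads $(\sigma+\tau)(\Gamma B)=C-L(\Lambda)B-\pi Q(\Gamma)$. By Lemma
\ref{key} again, this is the fixed point equation
\begin{equation}\label{fix}
\Gamma=\Psi(\Gamma):=
\bigl[\kappa\bigl(C-L(\Lambda)B-\pi Q(\Gamma)\bigr)\bigr]B^{-1}.
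\end{equation}
For every open ideal $I$ we have
\begin{equation}\label{contract}
\Gamma\equiv\Gamma'\md I\quad\Longrightarrow\quad
\Psi(\Gamma)\equiv\Psi(\Gamma')\md\pi I.
\end{equation}
Indeed $Q$ is a polynomial map, the tuples $\Lambda$ attached to $\Gamma$ and
$\Gamma'$ agree mod $\pi I$, and each $L_{ij}^k$ is a polynomial modulo the open
ideal $\pi I$.

Taking $I=\pi^\nu S$ for $\nu\geq0$ shows that $\Psi$ is a contraction of the
complete space $V$ in the $\pi$-adic metric. So it has exactly one fixed point
$\Gamma$, the limit of $0,\Psi(0),\Psi(\Psi(0)),\ldots$ This proves (1).

In (2) we have $\Psi(0)\equiv0$ mod $J$. By \eqref{contract} all the iterates
vanish mod $J$, and so does their limit, because $J$ is open. One more
application of \eqref{contract} gives $\Gamma=\Psi(\Gamma)\equiv\Psi(0)$ mod
$\pi J$, which is the second congruence. \qed

\bigskip

{\it Proof of Theorem \ref{LC}}. Apply Theorem \ref{abstractLC} to $S=\cA$ and
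the matrices of Subsection \ref{formulae}. Assertion (1) follows, by Subsection
\ref{lifts} and Lemma \ref{translate}. For the rest put $J:=(\pi^m,\cP)$, with
$m=0$ in case (2). By \eqref{atone} we have $C\equiv L(1)\equiv0$ mod $J$. Hence
$\Gamma_{ijk}\in J$, and $\Gamma B\equiv\kappa(C-L(1)B)$ mod $(\pi^{m+1},\cP)$.
Also by \eqref{atone},
$$(\Gamma B)_{ij}^k\equiv\Gamma_{ijk},\qquad
(C-L(1)B)_{ij}^k\equiv-\delta_iq_{jk}-L_{ijk}(1)\md\cP.$$
Substituting in \eqref{kappa}, and using $q_{jk}=q_{kj}$ and $L_{ijk}=-L_{jik}$,
gives \eqref{koszul} modulo $(\pi^{m+1},\cP)$. \qed

\bigskip

We finally record \cite[Thm.~3.35]{BMa}, which is stated in terms of $\Lambda$.

\begin{corollary}\label{lambda}
In Theorem \ref{abstractLC} assume that $\pi$ is regular in $S$. Then there is
exactly one tuple of matrices $\Lambda_i\in\GL_n(S)$ congruent to $1$ modulo
$\pi$ with
$$\Lambda_i^tA_i\Lambda_i=B,\qquad
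(\Lambda_i-1)_{kj}-(\Lambda_j-1)_{ki}=\pi L_{ij}^k(\Lambda).$$
With $\ell_{ijk}:=\sum_lL_{ij}^l(1)B_{kl}$ it satisfies, modulo $\pi$,
$$\tfrac1\pi\bigl(B(\Lambda_i-1)\bigr)_{kj}\equiv
\tfrac12\bigl((C_i)_{jk}+(C_j)_{ik}-(C_k)_{ij}\bigr)
+\tfrac12(\ell_{kij}+\ell_{ijk}-\ell_{jki}).$$
Moreover let $m\geq0$ and let $P$ be an ideal with $\pi$ regular in $S/P$. If
$L\equiv0$ modulo $(\pi^m,P)$ and all $A_i\equiv B$ modulo $(\pi^{m+1},P)$, then
all $\Lambda_i\equiv1$ modulo $(\pi^{m+1},P)$.
\end{corollary}

{\it Proof}. A matrix $\Lambda_i\equiv1$ mod $\pi$ is invertible and is uniquely
of the form $1+\pi\Gamma_i^t$. The two equations are then \eqref{met} and
\eqref{sym} multiplied by $\pi$, so Theorem \ref{abstractLC}\,(1) applies. The
left side of the congruence is $(\Gamma B)_{ij}^k$, so the congruence is Theorem
\ref{abstractLC}\,(2) for $J=S$. In the last assertion, cancelling $\pi$ in $S/P$
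gives $C\equiv0$ mod $(\pi^m,P)$, and we take $J=(\pi^m,P)$. \qed

\begin{remark}
The contraction principle is the only step of the argument that is not a finite
computation, and a step of this kind is inherent in Theorem \ref{intro}. Take
$n=2$ and any $f\in\widehat{R_\pi[z]}$, and let
$$L_{12}^1=-L_{21}^1:=f\bigl((y_1)_{12}-(y_2)_{11}+1\bigr),$$
with the other entries of $L$ zero. By \eqref{sym}, the value $u\in R_\pi$ of
$\Gamma_{12}^1-\Gamma_{21}^1$ at $x=1$ satisfies $u=f(\pi u)$. So Theorem
\ref{intro} implies that every such equation is solvable, which is a form of
Hensel's lemma.
\end{remark}

\end{document}
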